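\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\overset{\mathrm w}{\longrightarrow}}
\newcommand{\cind}{\overset{d}{\longrightarrow}}

\title{\textbf{Gaussian rigidity of hidden tail chains and conditional extremes\\ of Markov random fields on general graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Markov random field given that one of its variables exceeds a high threshold. For asymptotically independent variables, general limit theory has been confined to Markov chains and decomposable graphs. It assumes that conditional distributions converge under location and scale norming, and leaves their limits unspecified. We make the same kind of assumption on the full conditional distributions of a field, with homogeneous and differentiable location functionals. We prove that the normalized field converges on any finite graph, under a non-singularity condition, and on infinite graphs, under a contraction condition. Moreover, the shape of the limit is forced. The limit distributions at interacting vertices must be normal, their scale exponents must agree, and the limit is a Gaussian Markov random field with an explicit precision matrix. The same rigidity holds for the back-and-forth hidden tail chain of a Markov chain of order $k\ge2$, whose forward and backward dynamics are linked by an explicit identity. Under asymptotic dependence the update functions can be nonlinear. For smooth kernels we then find exactly three families of limits: the H\"usler--Reiss family, a family that contains the logistic and Dirichlet models and exists only on complete graphs, and a family with gamma conditionals that exists on every connected bipartite graph.
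\end{abstract}

\section{Introduction}

After a large observation, an asymptotically dependent Markov chain behaves like a random walk, called the tail chain (Smith, 1992; Perfekt, 1994). Janssen and Segers (2014) showed how the forward and backward tail chains determine each other. Versions for trees and block graphs are due to Segers (2020) and Asenova and Segers (2023), and Engelke and Hitz (2020) developed graphical models for the resulting limits. These results need extremes to occur together. They say little about asymptotically independent variables, for which $\PP(X_i>v\mid X_o>v)\to0$ on a common marginal scale.

The conditional approach of Heffernan and Tawn (2004) and Heffernan and Resnick (2007) covers both cases. In its usual form, for margins with exponential tails, it asks for constants $\alpha_i$ and $\beta<1$ such that
\begin{equation}\label{eq:HT}
\left\{\frac{X_i-\alpha_iX_o}{X_o^{\beta}}:i\ne o\right\}\ \Big|\ \{X_o>v\}\ \cind\ \{Z_i:i\neq o\},\qquad v\to\infty .
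\end{equation}
For Markov chains the limit is the \emph{hidden tail chain}. It was obtained by Papastathopoulos et al.\ (2017) for order one, and for order $k$ by Papastathopoulos, Casey and Tawn (2019), henceforth PCT. The main assumption of PCT is that the transition kernel converges to a distribution $K$ when it is centred and scaled by functionals $a$ and $b$ of the previous $k$ states. For homogeneous and differentiable $a$, the $\alpha_t$ then solve the extremal Yule--Walker equations $\alpha_t=a(\alpha_{t-k},\dots,\alpha_{t-1})$, and $\{Z_t\}$ is an autoregression with innovations drawn from $K$.

Two basic questions remain. The first, raised by PCT, is whether there is such a theory for graphical models. Casey and Papastathopoulos (2023) treat decomposable graphs, and Papastathopoulos and Wadsworth (2026) follow the coefficients $\alpha_i$ and $\beta$ along block graphs. Both pass from one clique to the next in a fixed order. This is impossible on a chordless cycle or a lattice, and we know of no general result for such graphs under asymptotic independence.

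The second question is which limits can occur. In PCT the distribution $K$ is arbitrary, the joint limit of the first $k-1$ states is assumed, and the forward and backward kernels have unrelated limits. In applications the law of $\bm Z$ is estimated empirically or is given Gaussian dependence as a modelling choice (Wadsworth and Tawn, 2022; Simpson et al., 2023; Farrell et al., 2024).

We address the two questions together. Theorems~\ref{thm:finite} and~\ref{thm:infinite} derive \eqref{eq:HT} on general graphs from assumptions on the conditional distribution of each variable given its neighbours. We call the limit the \emph{hidden tail field}. The limits of these conditional distributions are only assumed to be non-degenerate. We prove that they are normal, and that the hidden tail field is Gaussian. Theorem~\ref{thm:chain} does the same for chains of order $k\ge2$ whose kernels converge in both directions of time. Theorem~\ref{thm:three} and its corollaries allow nonlinear updates, as needed for asymptotic dependence, and classify the smooth limits. The exponential-tail models for which PCT verify an additive kernel limit are the Gaussian, H\"usler--Reiss and logistic ones. Our results explain why so few are available.

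The rigidity has a simple source. Under asymptotic independence the fluctuations are small compared with the level, so every conditional distribution becomes a linear regression with independent noise. Two variables that both interact with each other and differ from $X_o$ can then be regressed on one another in either direction. This is the situation of the theorem of Darmois (1953) and Skitovich (1953), which also underlies the result of Weiss (1975) on reversible linear processes. Gaussian limits are familiar from Laplace expansions of smooth densities (Balkema and Embrechts, 2007), but we assume no density here.

We use several other classical ideas: the ratio formula of Brook (1964), the auto-normal fields of Besag (1974), and the contraction method of Dobrushin (1970). The two-variable Lemma~\ref{lem:two} is a version of the classification of reversible additive noise models by Zhang and Hyv\"arinen (2009). We include a short proof because we cannot assume, as they do, that the interaction vanishes only at isolated points. Densities with gamma or beta conditionals are studied by Arnold et al.\ (1999). Lalancette (2023) characterizes the H\"usler--Reiss family in a different way, among pairwise interaction models.

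\paragraph{Organization of the paper.}
Section~\ref{sec:theory} contains the Gaussian limit theorems. Section~\ref{sec:nonlinear} treats nonlinear updates and asymptotic dependence. Section~\ref{sec:examples} gives examples, including some that show why the hypotheses are needed. The proofs are in Appendix~\ref{sec:proofs}.

\paragraph{Some notation.}
We write $\bm x_A=(x_i:i\in A)$ and $\bm x_{s:t}=(x_s,\dots,x_t)$, and $\bm 1$ for a vector of ones. If $X$ has law $\pi(\bm x,\cdot)$, then $\pi(\bm x,a+b\,dz)$ is the law of $(X-a)/b$. A function $f$ is $\rho$-homogeneous if $f(t\bm x)=t^\rho f(\bm x)$ for $t>0$. Smooth means $C^\infty$. Weak convergence on a countable product of lines refers to the product topology. Tightness is understood asymptotically, as $v\to\infty$.

\section{Theory}\label{sec:theory}

\subsection{Conditioning on an extreme vertex}

Let $\mathcal G$ be a graph on a finite or countable set $V$, in which each vertex $i$ has a finite set $N(i)$ of neighbours. Let $\bm X=(X_i:i\in V)$ be a real random field with
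\[
\PP(X_i\in\cdot\mid \bm X_{V\sm\{i\}})=\pi_i(\bm X_{N(i)},\cdot),\qquad i\in V,
\]
for fixed kernels $\pi_i$. A finite graph may be complete, so every random vector is included. Fix $o\in V$, put $W=V\sm\{o\}$, and write $\PP_v=\PP(\,\cdot\mid X_o>v)$.

\begin{description}
\item[Assumption $A_0$.] \emph{(behaviour of the conditioning variable)} $X_o$ is unbounded above, and for some $\sigma(v)>0$ the excess $E^*=(X_o-v)/\sigma(v)$ converges in distribution under $\PP_v$ to a random variable $E_0$.
\item[Assumption $A_1$.] \emph{(first-order behaviour of the field)} There is $\bm\alpha\in\RR^V$, with $\alpha_o=1$, such that $X_i/X_o\to\alpha_i$ in $\PP_v$-probability for each $i$.
\end{description}
The convergence in $A_0$ is used only to include $E^*$ in the limit theorems. Without it, they hold with that coordinate deleted. Assumption $A_1$ is only a law of large numbers. It can be deduced from the kernels, as in Proposition~\ref{prop:lln} and Theorem~\ref{thm:infinite} below.

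\begin{definition}\label{def:ls}
A kernel $\pi$ from $\RR^m$ to $\RR$ has the \emph{location--scale limit} $(a,b,\beta,K)$ at $\bm x\in\RR^m$ if
\begin{enumerate}
\item[(i)] $a$ and $b>0$ are measurable functions on an open cone containing $\bm x$, where $a$ is $1$-homogeneous and differentiable at $\bm x$, and $b$ is $\beta$-homogeneous, with $\beta<1$, and continuous at $\bm x$;
\item[(ii)] $K$ is a non-degenerate distribution on $\RR$, and
$\pi\{v\bm y,\,a(v\bm y)+b(v\bm y)\,dz\}\wk K(dz)$ whenever $v\to\infty$ and $\bm y\to\bm x$.
\end{enumerate}
\end{definition}
This is the kernel assumption of PCT for asymptotically independent chains, with one difference. They require (ii) only for $\bm y-\bm x=O(v^{\beta-1})$. The wider range is used here only to prove tightness, which they assume for the initial states.

\subsection{Fields on finite graphs}

\begin{description}
\item[Assumption $A_2$.] \emph{(behaviour of a variable when its neighbours are extreme)} For each $i\in W$, the kernel $\pi_i$ has a location--scale limit $(a_i,b_i,\beta_i,K_i)$ at $\bm\alpha_{N(i)}$.
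\end{description}
Define $\bm C=(c_{ij})_{i,j\in W}$ by
\[
c_{ij}=\frac{\partial a_i}{\partial x_j}(\bm\alpha_{N(i)})\quad\text{if }j\in N(i),\qquad c_{ij}=0\quad\text{otherwise}.
\]
The matrix $\bm C$ is irreducible if each vertex of $W$ can be reached from each other one by steps $i\to j$ with $c_{ij}\ne0$. Put $\beta=\max_i\beta_i$ and $Z_i^*=(X_i-\alpha_iX_o)/X_o^\beta$.

\begin{theorem}\label{thm:finite}
Let $V$ be finite with $|V|\ge3$. Suppose that $A_0$, $A_1$ and $A_2$ hold and that $\bm C$ is irreducible. Then $\bm Z^*_W$ is tight under $\PP_v$ if and only if $\bm I-\bm C$ is non-singular. In that case the following hold.
\begin{enumerate}
\item[(i)] The vector $\bm\alpha$ solves
\begin{equation}\label{eq:YW}
\alpha_o=1,\qquad\alpha_i=a_i(\bm\alpha_{N(i)}),\quad i\in W .
\end{equation}
\item[(ii)] All $\beta_i$ equal $\beta$, and every $K_i$ is a normal distribution, say $N(m_i,\sigma_i^2)$. With $\tau_i=b_i(\bm\alpha_{N(i)})\sigma_i$,
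\begin{equation}\label{eq:balance}
c_{ij}/\tau_i^2=c_{ji}/\tau_j^2,\qquad i,j\in W .
\end{equation}
\item[(iii)] The matrix $\bm Q=\operatorname{diag}(\tau_i^{-2})(\bm I-\bm C)$ is positive definite. With $h_i=b_i(\bm\alpha_{N(i)})m_i$,
\[
(E^*,\bm Z^*_W)\mid\{X_o>v\}\ \cind\ (E_0,\bm Z),\qquad \bm Z\sim N\big((\bm I-\bm C)^{-1}\bm h,\ \bm Q^{-1}\big),
\]
and $\bm Z$ is independent of $E_0$.
\end{enumerate}
\end{theorem}

Equations \eqref{eq:YW} are the extremal Yule--Walker equations of the graph. They form a nonlinear Dirichlet problem with its boundary at $o$. Since $Q_{ij}=0$ for non-adjacent $i\neq j$, the limit is a Gaussian Markov random field on $\mathcal G$ with $o$ removed. If that removal disconnects the graph, the theorem can be applied to each component with at least two vertices.

\begin{remark}
Assumption $A_2$ is a real restriction. Non-Gaussian limits in \eqref{eq:HT} do occur, for instance for first-order chains, and one of the hypotheses must then fail. In particular, a model that combines location--scale full conditionals as in Theorem~\ref{thm:finite} with non-normal limits $K_i$, or with unequal scale exponents, does not correspond to any joint distribution.
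\end{remark}

\begin{proposition}\label{prop:lln}
Let $V$ be finite and let the margins be standard Laplace. Suppose that each $a_i$, $i\in W$, is continuous on $\RR^{N(i)}$, and that $\pi_i(v\bm y,v\,dz)\wk\delta_{a_i(\bm x)}$ whenever $v\to\infty$ and $\bm y\to\bm x\in\RR^{N(i)}$. If \eqref{eq:YW} has exactly one solution in $[-1,1]^V$, then $A_1$ holds.
\end{proposition}

\subsection{Fields on infinite graphs}

On a lattice we must also control the influence of distant vertices. Fix $\beta\in[0,1)$ and put $Tx=\operatorname{sgn}(x)|x|^{1-\beta}$. On this scale, fluctuations of order $|x|^\beta$ are of order one.

\begin{description}
\item[Assumption $A_3$.] \emph{(weak interaction)} We have $\sup_{i\in V}\EE|TX_i|<\infty$. There are constants $L<1$ and $M<\infty$, numbers $L_{ij}\ge0$ with $\sum_{j\in N(i)}L_{ij}\le L$, and $1$-homogeneous functions $a_i$ on $\RR^{N(i)}$ such that, for all $i\in W$ and all $\bm x,\bm y$,
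\[
|Ta_i(\bm x)-Ta_i(\bm y)|\le\sum_{j\in N(i)}L_{ij}|Tx_j-Ty_j|,\qquad
\int|Tz-Ta_i(\bm x)|\,\pi_i(\bm x,dz)\le M .
\]
\end{description}
Under $A_3$, equations \eqref{eq:YW} have a unique bounded solution $\bm\alpha$, by the contraction principle applied to $(T\alpha_i)_{i\in W}$ in the supremum norm.

\begin{theorem}\label{thm:infinite}
Let $V$ be countable and suppose that $A_0$ and $A_3$ hold. Then $A_1$ holds with this $\bm\alpha$. Suppose further that no $\alpha_i$ is zero, that $A_2$ holds with the same $a_i$ and with $\beta_i=\beta$, and that no row of $\bm C$ is zero. Then every $K_i$ is normal, \eqref{eq:balance} holds, and
\[
(E^*,\bm Z_W^*)\mid\{X_o>v\}\ \cind\ (E_0,\bm Z).
\]
Here $\bm Z$ is a Gaussian field, independent of $E_0$, and the conditional law of $Z_i$ given $\bm Z_{W\sm\{i\}}$ is $N(h_i+\sum_jc_{ij}Z_j,\tau_i^2)$.
\end{theorem}

\subsection{Back-and-forth hidden tail chains}

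For time series it is more natural to condition on one side only. Let $\{X_t:t\in\mathbb Z\}$ be a stationary Markov chain of order $k$, and take $o=0$. Let $\pi(\bm X_{t-k:t-1},\cdot)$ be the law of $X_t$ given the past, and $\pi^-(\bm X_{t+1:t+k},\cdot)$ its law given the future.

\begin{description}
\item[Assumption $A_2^{\pm}$.] \emph{(behaviour of the next and of the previous state)} The kernel $\pi$ has one and the same location--scale limit $(a,b,\beta,K)$ at $\bm\alpha_{t-k:t-1}$ for all $t\ge1$. The kernel $\pi^-$ has one and the same location--scale limit $(a^-,b^-,\beta^-,K^-)$ at $\bm\alpha_{t+1:t+k}$ for all $t\le-1$.
\end{description}
PCT use the backward limit for all $t\le-1$ and the forward limit for $t\ge k$. We also use the forward limit for $1\le t<k$. For a reversible chain this follows from the backward limit.

For $t\ge1$ and $s\neq0$, let $c_{ts}$ be the partial derivative of $a$ at $\bm\alpha_{t-k:t-1}$ in the argument occupied by $\alpha_s$, and let it be zero if there is no such argument. For $t\le-1$ define $c_{ts}$ in the same way from $a^-$. Let $\bm C_0$ be the matrix $(c_{ts})$ over $0<|t|,|s|<k$, and put $u_{ts}=\delta_{ts}-c_{ts}$.

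\begin{theorem}\label{thm:chain}
Let $k\ge2$ and suppose that $A_0$, $A_1$ and $A_2^\pm$ hold. Assume that $\bm I-\bm C_0$ is non-singular and that
\begin{equation}\label{eq:genuine}
c_{j,j-k}\,c_{j-k,j}\ne0\quad\text{for some }j\in\{1,\dots,k-1\}.
\end{equation}
\begin{enumerate}
\item[(i)] For all $t\ge1$, $\alpha_t=a(\bm\alpha_{t-k:t-1})$ and $\alpha_{-t}=a^-(\bm\alpha_{-t+1:-t+k})$.
\item[(ii)] We have $\beta=\beta^-$, and both $K$ and $K^-$ are normal.
\item[(iii)] Given $X_0>v$, $(E^*,\{Z^*_t\}_{t\ne0})$ converges in distribution to $(E_0,\{Z_t\}_{t\neq0})$. The process $\{Z_t\}$ is Gaussian and independent of $E_0$. Its law is determined by $\bm\alpha$ and the two location--scale limits.
\item[(iv)] Let $\tau_r^2$ equal $b(\bm\alpha_{r-k:r-1})^2\operatorname{var}(K)$ for $r>0$ and $b^-(\bm\alpha_{r+1:r+k})^2\operatorname{var}(K^-)$ for $r<0$. Then
\begin{equation}\label{eq:timechange}
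\sum_{r=1}^{k-1}\frac{u_{rs}u_{rt}}{\tau_r^2}=\sum_{r=-k+1}^{-1}\frac{u_{rs}u_{rt}}{\tau_r^2},\qquad s<0<t .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:genuine} says that the dependence at lag $k$ is felt across the extreme observation. Under it, neither the innovation distribution nor the initial distribution of the hidden tail chain is a free ingredient. Identity \eqref{eq:timechange} ties the forward chain to the backward one, as the time-change formula does under asymptotic dependence. For $k=2$ it reads $c_{1,-1}/\tau_1^2=c_{-1,1}/\tau_{-1}^2$. For $k=1$ no dependence crosses time $0$, and the argument gives no restriction.

\section{Nonlinear update functions and asymptotic dependence}\label{sec:nonlinear}

\subsection{Three families of hidden tail fields}

Let $V$ be finite. We now allow general norming functions and nonlinear updates. In return we assume tightness and smoothness.

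\begin{description}
\item[Assumption $B_1$.] \emph{(tightness)} For some measurable $\ell_i$ and $s_i>0$, the variables $Z_i^*=\{X_i-\ell_i(X_o)\}/s_i(X_o)$, $i\in W$, are tight under $\PP_v$.
\item[Assumption $B_2$.] \emph{(additive updates)} For each $i\in W$ there are a smooth function $\psi_i$ and a distribution $K_i$ with a smooth positive density, with the following property. The law of $Z_i^*$ given $X_o=v$ and $\bm Z^*_{W\sm\{i\}}=\bm z_v$, computed from $\pi_i$, converges to that of $\psi_i(\bm z)+\eps_i$, $\eps_i\sim K_i$, whenever $v\to\infty$ and $\bm z_v\to\bm z$.
\end{description}

The \emph{interaction graph} of a smooth positive function $f$ on $\RR^A$ joins $i\neq j$ when $\partial_i\partial_j\log f\not\equiv0$. We say that $f$ is of \emph{Gaussian type} if $\log f$ is a polynomial of degree two. We say that it is of \emph{gamma type} or \emph{beta type} if, respectively,
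\begin{equation}\label{eq:types}
f(\bm z)\propto\exp\{-P(\bm y)\}\prod_{i\in A}y_i^{p_i}
\qquad\text{or}\qquad
f(\bm z)\propto P(\bm y)^{-q}\prod_{i\in A}y_i^{p_i},\qquad y_i=e^{\gamma_iz_i}.
\end{equation}
Here $\gamma_i\ne0$, $p_i>0$ and $q>\max_ip_i$, and $P$ is a polynomial with non-negative coefficients and degree one in each variable. In the gamma type we take $P(\bm 0)=0$. The corresponding univariate laws are the normal, the \emph{log-gamma}, and the \emph{log-beta-prime of index $q$}. Up to additive constants, the last two have log-densities
\[
p\gamma s-\xi e^{\gamma s}\qquad\text{and}\qquad p\gamma s-q\log(1+\xi e^{\gamma s}),\qquad \xi>0 .
\]

\begin{theorem}\label{thm:three}
Under $A_0$, $B_1$ and $B_2$, we have $(E^*,\bm Z_W^*)\mid\{X_o>v\}\cind(E_0,\bm Z)$, where $\bm Z$ is independent of $E_0$ and has a smooth positive density. Its interaction graph is a subgraph of $\mathcal G$, and the subvectors of $\bm Z$ on different components of that graph are independent. On each component with at least two vertices, the density is of Gaussian, gamma or beta type. A component of beta type is a complete graph.
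\end{theorem}

\subsection{Fully asymptotically dependent fields}

We say that a kernel $\pi$ has the \emph{additive limit} $(a,K)$ if $a$ is smooth, $a(\bm x+t\bm 1)=a(\bm x)+t$ for all $t$, the distribution $K$ has a smooth positive density, and
\[
\pi\{v\bm 1+\bm y,\ a(v\bm 1+\bm y)+dz\}\wk K(dz)\qquad\text{whenever }v\to\infty\text{ and }\bm y\to\bm x\in\RR^m.
\]
This is the smooth case of the assumption that PCT make for asymptotically dependent chains. For max-stable copulas it corresponds to their Property $K_1$.

\begin{corollary}\label{cor:AD}
Let $3\le|V|<\infty$. Suppose that, for every $i\in V$, $e^v\PP(X_i>v)$ has a finite positive limit, $\bm X-X_i\bm 1$ is tight given $X_i>v$, and $\pi_i$ has an additive limit. Then $e^v\PP(\bm X-v\bm 1\in\cdot)$ converges vaguely on $\RR^V$ to a measure with a smooth positive density $\lambda$. The interaction graph $\mathcal H$ of $\lambda$ is a connected subgraph of $\mathcal G$, and one of the following holds. Write $\gamma(S)=\sum_{i\in S}\gamma_i$.
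\begin{enumerate}
\item[(i)] $\lambda$ is a H\"usler--Reiss density, up to shifts of the coordinates.
\item[(ii)] $\lambda$ is of gamma type, $\sum_ip_i\gamma_i=-1$, and $\gamma(S)=0$ for each monomial $\prod_{i\in S}y_i$ of $P$. If $\mathcal H$ has no triangles, then it is bipartite.
\item[(iii)] $\lambda$ is of beta type, $\gamma(S)$ takes the same value $w$ for all monomials of $P$, and $\sum_ip_i\gamma_i-qw=-1$. The graph $\mathcal H$ is complete.
\end{enumerate}
Conversely, every such $\lambda$ that is integrable over each half-space $\{x_i>0\}$ arises, up to a constant factor, from a field on $\mathcal H$ that satisfies the hypotheses.
\end{corollary}

The logistic model with parameter $\nu\in(0,1)$ is case (iii) with $P=\sum_iy_i$, $\gamma_i=-1/\nu$, $p_i=1$ and $q=|V|-\nu$. The Dirichlet model of Coles and Tawn (1991) has $P$ linear and $\gamma_i=1$. If $\mathcal H$ has an odd cycle but no triangle, only the H\"usler--Reiss model is possible. A related role for odd cycles is noted by Lalancette (2023).

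\subsection{Fully asymptotically dependent chains}

\begin{corollary}\label{cor:ADchain}
Let $\{X_t\}$ be a stationary Markov chain of order $k\ge2$ with unit exponential margins, such that $(X_t-X_0)_{|t|<k}$ is tight given $X_0>v$. Suppose that $\pi$ and $\pi^-$ have additive limits $(a,K)$ and $(a^-,K^-)$, and that $a$ depends on its first argument. Then $K$ and $K^-$ are both normal, both log-gamma, or both log-beta-prime of the same index.
\end{corollary}

\section{Examples}\label{sec:examples}

\begin{example}[Gaussian copula]
Let $\bm Y$ be a centred Gaussian field with unit variances and full conditionals $N(\sum_j\phi_{ij}Y_j,\omega_i^2)$, where $\sup_i\sum_j|\phi_{ij}|<1$. Transform it to standard Laplace margins to obtain $\bm X$, and take $\beta=1/2$. By Mills' ratio, $TX_i-Y_i/\sqrt2$ is bounded and tends to zero as $|Y_i|\to\infty$. So $A_3$ holds with $Ta_i(\bm x)=\sum_j\phi_{ij}Tx_j$, and $T\alpha_i=\operatorname{cor}(Y_o,Y_i)$. If these correlations are non-zero, $A_2$ holds with $b_i=|a_i|^{1/2}$ and $K_i=N(0,2\omega_i^2)$. This agrees with the norming of Heffernan and Tawn (2004).
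\end{example}

\begin{example}[A non-Gaussian lattice field]
Let $\mathcal G$ be connected with degrees at most $\Delta$, and let each vertex of $W$ have a neighbour in $W$. The lattice $\mathbb Z^d$ is an example. Let $g$ be a symmetric $2$-homogeneous function on $\RR^2$ that is $C^2$ away from the origin. Suppose that $\partial_1\partial_2g<0$ and that all second derivatives are bounded in modulus by $\delta<1/(2\Delta)$. Let $\bm Y$ be a field with $\sup_i\EE|Y_i|<\infty$ whose full conditional densities are proportional to $\exp\{-H_i(y,\bm Y_{N(i)})\}$, where
\[
H_i(y,\bm y_{N(i)})=y^2/2+\sum_{j\in N(i)}g(y,y_j).
\]
Put $X_i=Y_i|Y_i|$ and $\beta=1/2$, so that $TX_i=Y_i$.

Since $\partial_y^2H_i\ge1-\Delta\delta$, the minimizer $\mu_i(\bm y_{N(i)})$ of $H_i$ is unique and $1$-homogeneous. It is strictly increasing in each argument, with Lipschitz constant $\delta/(1-\Delta\delta)$. Integration by parts bounds the conditional mean of $(Y_i-\mu_i)^2$ by $(1-\Delta\delta)^{-1}$. Thus $A_3$ holds with $a_i=T^{-1}\circ\mu_i\circ T$. Iterating \eqref{eq:YW} from the indicator of $o$ shows that all $\alpha_i$ are positive.

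Near the ray through $\bm\alpha$, a Taylor expansion of $H_i$ and dominated convergence give $A_2$ with $b_i=a_i^{1/2}$. The implicit function theorem gives $c_{ij}>0$ for neighbours in $W$. Theorem~\ref{thm:infinite} therefore yields \eqref{eq:HT} on the whole graph, although no marginal distribution of the field is available in closed form.
\end{example}

\begin{example}[Gamma type on bipartite graphs]
Let $\mathcal G$ be finite, connected and bipartite, with parts $A$ and $B$. For $n>1$ put
\[
\lambda(\bm x)=e^{-x_o}\prod_{i\in A,\ j\in B,\ j\in N(i)}\exp\{n(x_i-x_j)-e^{x_i-x_j}\}.
\]
This is case (ii) of Corollary~\ref{cor:AD}, with $\gamma_i=1$ on $A$ and $\gamma_i=-1$ on $B$. To check integrability over $\{x_l>0\}$, replace $e^{-x_o}$ by $e^{-x_l}$ and change $n$ by $\pm1$ on the edges of a path from $o$ to $l$. Every edge factor remains bounded and integrable, so we can integrate along a spanning tree. We obtain explicit extremal graphical models on even cycles and rectangular grids that are not H\"usler--Reiss.
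\end{example}

\begin{example}[The hypotheses are needed]
Let $X_o$ be unit exponential and $\alpha\in(0,1)$.

(a) \emph{Two variables.} If $X_1=\alpha X_o+X_o^{\beta}\eps$ with $\eps$ independent of $X_o$, the limit is the arbitrary law of $\eps$.

(b) \emph{A non-differentiable functional.} Let $X_i=\alpha X_o+X_o^{1/2}Z_i$, $i=1,2$, where $(Z_1,Z_2)$ is independent of $X_o$ and has density proportional to $\exp\{-z_1-z_2+3\min(z_1,z_2,0)\}$. Then $Z_1-\min(Z_2,0)$ is independent of $Z_2$, and symmetrically. So $A_2$ holds with $a_1=\min(x_2,\alpha x_o)$ and $a_2=\min(x_1,\alpha x_o)$, except for differentiability. The limit has Laplace margins. This also shows that smoothness cannot be dropped from Theorem~\ref{thm:three}.

(c) \emph{A singular matrix.} Given $X_o=v$, let $(X_1-\alpha v,X_2-\alpha v)$ have density proportional to
\[
\exp\{-(d_1-d_2)^2/(2v)-(d_1^4+d_2^4)/v^3\}.
\]
Centring at the conditional modes gives $A_2$ with $\beta_i=1/2$ and $c_{12}=c_{21}=1$. The fluctuations are of the larger order $v^{3/4}$. On that scale the limit is $(\zeta,\zeta)$, where $\zeta$ has density proportional to $e^{-2z^4}$.
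\end{example}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preparatory results}

We treat fields and chains together. For each $i\in W$, the kernel $\pi_i(\bm X_{N(i)},\cdot)$ is the law of $X_i$ given $\bm X_{D(i)}$, where $o\in D(i)$. For fields, $D(i)=V\sm\{i\}$. For chains, $D(t)=\{s:s<t\}$ if $t>0$ and $D(t)=\{s:s>t\}$ if $t<0$, and $N(t)$ consists of the $k$ elements of $D(t)$ nearest to $t$. Since $o\in D(i)$, these conditional laws are the same under $\PP_v$ as under $\PP$. Throughout, $\beta$ is the largest scale exponent, and a \emph{limit point} is a limit in distribution along a sequence $v\to\infty$.

\begin{lemma}\label{lem:limit}
Suppose that $A_0$ and $A_1$ hold and that each $\pi_i$, $i\in W$, has a location--scale limit $(a_i,b_i,\beta_i,K_i)$ at $\bm\alpha_{N(i)}$.
\begin{enumerate}
\item[(i)] Equations \eqref{eq:YW} hold.
\item[(ii)] If $V$ is finite and $\bm I-\bm C$ is non-singular, then $\bm Z_W^*$ is tight.
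\item[(iii)] If $(E_0,\bm Z)$ is a limit point of $(E^*,\bm Z^*_W)$, then $\eps_i=Z_i-\sum_jc_{ij}Z_j$ is independent of $(E_0,\bm Z_{D(i)\sm\{o\}})$. If $\beta_i=\beta$, the law of $\eps_i$ is $K_i$ scaled by $b_i(\bm\alpha_{N(i)})$. Otherwise $\eps_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bm Y=\bm X/X_o$ and
\[
R_i=X_o^{-\beta}\{X_i-a_i(\bm X_{N(i)})\}=X_o^{1-\beta}\{Y_i-a_i(\bm Y_{N(i)})\}.
\]
Set $R_i=0$ if $\bm Y_{N(i)}$ is outside the cone of Definition~\ref{def:ls}, an event whose probability tends to zero. Let $K_i^*$ be the law described in (iii). We have $X_o\to\infty$ and $\bm Y_{N(i)}\to\bm\alpha_{N(i)}$ in probability, and $X_o^{-\beta}b_i(\bm X_{N(i)})=X_o^{\beta_i-\beta}b_i(\bm Y_{N(i)})$. So Definition~\ref{def:ls} gives, for bounded continuous $\theta$,
\begin{equation}\label{eq:cond}
\EE_v\{\theta(R_i)\mid\bm X_{D(i)}\}\to\int\theta\,dK_i^*\qquad\text{in probability}.
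\end{equation}
In particular $R_i$ is tight. As $\beta<1$, it follows that $Y_i-a_i(\bm Y_{N(i)})\to0$ in probability, which proves (i).

By (i), differentiability of $a_i$, and $Z_o^*=0$,
\begin{equation}\label{eq:lin}
R_i=Z_i^*-\sum_jc_{ij}Z_j^*+\rho_i,\qquad|\rho_i|\le\eta_i\|\bm Z^*_{N(i)}\|,
\end{equation}
where $\eta_i\to0$ in probability. In case (ii) this gives $\|\bm Z_W^*\|\le2\|(\bm I-\bm C)^{-1}\|\,\|\bm R\|$ with probability tending to one, and tightness follows.

For (iii), \eqref{eq:lin} shows that $R_i$ converges to $\eps_i$ jointly with $(E^*,\bm Z_W^*)$ along the sequence. Multiply \eqref{eq:cond} by a bounded continuous function of $E^*$ and of finitely many $Z_j^*$ with $j\in D(i)$. Taking expectations and passing to the limit gives the claim.
\end{proof}

The next lemma is a form of the Darmois--Skitovich theorem, proved by the usual method of differences.

\begin{lemma}\label{lem:pair}
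Let $\bm Z$ be a random vector indexed by a finite set $A$, and let $i\ne j$ belong to $A$. For $l=i,j$, suppose that $\eps_l=Z_l-\sum_{m\ne l}c_{lm}Z_m$ is independent of $\bm Z_{A\sm\{l\}}$. If $c_{ij}\ne0$ and $\eps_j$ is non-degenerate, then $\eps_i$ and $\eps_j$ are both non-degenerate and normal, and $c_{ij}\operatorname{var}(\eps_j)=c_{ji}\operatorname{var}(\eps_i)$.
\end{lemma}

\begin{proof}
Write $\eps_l=\bm u_l\cdot\bm Z$. Near the origin, let $\Psi$ and $\kappa_l$ be the continuous logarithms, vanishing at the origin, of the characteristic functions of $\bm Z$ and $\eps_l$. All arguments below are small. The $i$th coordinate of $\bm t-t_i\bm u_i$ is zero, so independence gives $\Psi(\bm t)=\Psi(\bm t-t_i\bm u_i)+\kappa_i(t_i)$. With the notation $\Delta_sf(x)=f(x+s)-f(x)$, it follows that
\[
\Delta_{s\bm u_i}\Psi(\bm t)=\Delta_s\kappa_i(t_i),\qquad\text{and likewise}\qquad\Delta_{r\bm u_j}\Psi(\bm t)=\Delta_r\kappa_j(t_j).
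\]
The two difference operators commute. The $i$th coordinate of $\bm u_j$ is $-c_{ji}$, and the $j$th coordinate of $\bm u_i$ is $-c_{ij}$. Hence
\begin{equation}\label{eq:diff}
\Delta_{-rc_{ji}}\Delta_s\kappa_i(t_i)=\Delta_{-sc_{ij}}\Delta_r\kappa_j(t_j).
\end{equation}
As $t_i$ and $t_j$ vary independently, neither side depends on them.

Since $c_{ij}\ne0$, all second differences of $\kappa_j$ are constant near zero. Its mollifications therefore have constant second derivative, and so $\kappa_j$ is a polynomial of degree at most two near zero. Thus $\eps_j$ has the moments of a normal law, and hence is normal. The right side of \eqref{eq:diff} then equals $rs\,c_{ij}\operatorname{var}(\eps_j)$, which is not identically zero. This forces $c_{ji}\ne0$. By the same argument $\eps_i$ is normal and the left side equals $rs\,c_{ji}\operatorname{var}(\eps_i)$.
\end{proof}

\begin{lemma}\label{lem:brook}
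Let $\bm Z$ take values in $\RR^d$, and write $\bm z_{-i}$ for $\bm z$ without its $i$th coordinate. Suppose that for each $i$ the variable $Z_i-\psi_i(\bm Z_{-i})$ is independent of $\bm Z_{-i}$ and has density $e^{\varphi_i}$, where $\psi_i$ and $\varphi_i$ are smooth. Then the law of $\bm Z$ is determined by these functions. It has a density $e^F$ with $F$ smooth, and there are functions $F_i$ with
\begin{equation}\label{eq:add}
F(\bm z)=F_i(\bm z_{-i})+\varphi_i\{z_i-\psi_i(\bm z_{-i})\}\qquad\text{for all }i\text{ and }\bm z.
\end{equation}
If $\psi_i(\bm z_{-i})=\sum_{j\neq i}c_{ij}z_j$ and $e^{\varphi_i}$ is the $N(h_i,\tau_i^2)$ density, then $\bm Q=\operatorname{diag}(\tau_i^{-2})(\bm I-\bm C)$ is positive definite and $\bm Z\sim N((\bm I-\bm C)^{-1}\bm h,\bm Q^{-1})$.
\end{lemma}

\begin{proof}
Let $k_i(\bm z)=\exp[\varphi_i\{z_i-\psi_i(\bm z_{-i})\}]$. Redrawing $Z_1,\dots,Z_d$ in turn from their conditional laws preserves the law of $\bm Z$ and produces a vector with a positive density. So $\bm Z$ has a positive density $f$, and $f/k_i$ is almost everywhere a function of $\bm z_{-i}$. Telescoping gives Brook's formula
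\[
\frac{f(\bm z)}{f(\bm z')}=\prod_{i=1}^d\frac{k_i(\bm z_{1:i},\bm z'_{i+1:d})}{k_i(\bm z_{1:i-1},\bm z'_{i:d})}
\]
for almost all $(\bm z,\bm z')$. Fixing a suitable $\bm z'$ shows that $f$ has a smooth positive version. For this version, \eqref{eq:add} and the formula hold everywhere by continuity. The formula determines $f$ up to normalization.

In the normal case, \eqref{eq:add} gives $\nabla F(\bm z)=-\operatorname{diag}(\tau_i^{-2})\{(\bm I-\bm C)\bm z-\bm h\}$. So $F$ is quadratic with Hessian $-\bm Q$, and integrability of $e^F$ makes $\bm Q$ positive definite.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:finite} and Proposition~\ref{prop:lln}}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:limit}, part (i) holds, and non-singularity implies tightness. Now suppose that $\bm Z_W^*$ is tight, and let $(E_0,\bm Z)$ be a limit point.

For some $j$ we have $\beta_j=\beta$, and then $\eps_j$ is non-degenerate. By Lemma~\ref{lem:pair}, whenever $\eps_j$ is non-degenerate and $c_{ij}\ne0$, both $\eps_i$ and $\eps_j$ are non-degenerate and normal. Since $\bm C$ is irreducible and $|W|\ge2$, this spreads to every vertex of $W$. By Lemma~\ref{lem:limit}(iii), all $\beta_i$ equal $\beta$ and all $K_i$ are normal. Relation \eqref{eq:balance} is trivial if $c_{ij}=c_{ji}=0$, and otherwise follows from Lemma~\ref{lem:pair}. This proves (ii).

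Condition on any event $\{E_0\in B\}$ of positive probability. Each $\eps_i$ is still $N(h_i,\tau_i^2)$ and independent of $\bm Z_{W\sm\{i\}}$. By Lemma~\ref{lem:brook}, $\bm Q$ is positive definite, so $\bm I-\bm C$ is non-singular, and the conditional law of $\bm Z$ is the one in (iii). This law depends neither on $B$ nor on the sequence. Independence and convergence follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
For $\delta>0$ we have $\PP_v\{|X_i|>(1+\delta)v\}\le2e^{-\delta v}$. So $\bm Y=\bm X/X_o$ is tight, and its limit points take values in $[-1,1]^V$. The assumed convergence is uniform on compact sets, so $Y_i-a_i(\bm Y_{N(i)})\to0$ in probability for $i\in W$. Every limit point is therefore concentrated on the solution of \eqref{eq:YW}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:infinite}}

\emph{Tightness.} Fix $v>0$ and let $d_i=\EE_v|TX_i-T(\alpha_iX_o)|$. Then $d_o=0$, and $\sup_id_i<\infty$ because $\bm\alpha$ and $\EE|TX_i|$ are bounded. By homogeneity, $\alpha_iX_o=a_i(\bm\alpha_{N(i)}X_o)$. Inserting $Ta_i(\bm X_{N(i)})$ and using $A_3$ gives $d_i\le M+\sum_jL_{ij}d_j$. Hence
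\[
\sup_id_i\le M':=M/(1-L)\qquad\text{for all }v>0 .
\]
Since $TX_i-T(\alpha_iX_o)=X_o^{1-\beta}\{T(X_i/X_o)-T\alpha_i\}$, Assumption $A_1$ follows.

If $\alpha_i\neq0$, then $T$ has derivative $w_i=(1-\beta)|\alpha_i|^{-\beta}>0$ at $\alpha_i$. Thus $TX_i-T(\alpha_iX_o)=(w_i+\eta_i)Z_i^*$ with $\eta_i\to0$ in probability. So $\bm Z^*_W$ is tight, and by Fatou's lemma every limit point $(E_0,\bm Z)$ satisfies $w_i\EE|Z_i|\le M'$. Differentiating the Lipschitz inequality of $A_3$ at $\bm\alpha$ gives
\begin{equation}\label{eq:weights}
w_i|c_{ij}|\le L_{ij}w_j .
\end{equation}

\emph{Normality.} By Lemma~\ref{lem:limit}(iii), all $\eps_i$ are non-degenerate. For each $i$ there is $j$ with $c_{ij}\ne0$. Apply Lemma~\ref{lem:pair} to the finite vector formed by $Z_i$, $Z_j$ and their neighbours in $W$. It shows that $K_i$ is normal, and it gives \eqref{eq:balance}. The stated conditional laws follow from Lemma~\ref{lem:limit}(iii).

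\emph{Uniqueness.} Let $B\subset W$ be finite. Apply Lemma~\ref{lem:brook} to the regular conditional law of $\bm Z_B$ given $(E_0,\bm Z_{W\sm B})$. We obtain $\bm Z_B=\bm Z^B+\bm\zeta^B$, where
\[
\bm Z^B\sim N\big((\bm I-\bm C_{BB})^{-1}\bm h_B,\ \bm Q_{BB}^{-1}\big),\qquad
\bm\zeta^B=(\bm I-\bm C_{BB})^{-1}\bm C_{B,W\sm B}\bm Z_{W\sm B},
\]
and $\bm Z^B$ is independent of $E_0$. Put $\zeta_j^B=Z_j$ for $j\in W\sm B$, so that $\zeta_i^B=\sum_jc_{ij}\zeta_j^B$ for $i\in B$. Let $e_i=w_i\EE|\zeta_i^B|$, which is finite. By \eqref{eq:weights}, $e_i\le\sum_{j\in W}L_{ij}e_j$ on $B$, while $e_j\le M'$ off $B$.

Taking the maximum over $B$ shows that $e_i\le M'$ everywhere. Iterating, $e_i\le L^nM'$ if $B$ contains every vertex of $W$ at distance less than $n$ from $i$. So, as $B$ increases to $W$, the finite-dimensional laws of $(E_0,\bm Z)$ are the limits of those of $(E_0,\bm Z^B)$. The latter do not depend on the limit point. Hence the limit point is unique, and $\bm Z$ is Gaussian and independent of $E_0$. \qed

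\subsection{Proof of Theorem~\ref{thm:chain}}

Fix $n\ge k-1$ and work on $V=\{-n,\dots,n\}$. For $0<|t|<k$, row $t$ of $\bm C$ involves only indices $s$ with $|s|<k$. For $|t|\ge k$ it involves only indices with $|s|<|t|$. Hence $\det(\bm I-\bm C)=\det(\bm I-\bm C_0)\ne0$. Lemma~\ref{lem:limit}, with norming exponent $\max(\beta,\beta^-)$, gives (i) and tightness. Let $(E_0,\bm Z)$ be a limit point, and write $\eps_r=\sum_su_{rs}Z_s$.

Take $j$ as in \eqref{eq:genuine} and let $A=\{j-k,\dots,j\}\sm\{0\}$. Both $\eps_j$ and $\eps_{j-k}$ are linear forms in $\bm Z_A$. Since $j>0$, the first is independent of $\bm Z_{A\sm\{j\}}$. Since $j-k<0$, the second is independent of $\bm Z_{A\sm\{j-k\}}$. At least one of them is non-degenerate. By \eqref{eq:genuine} and Lemma~\ref{lem:pair}, both are non-degenerate and normal. This proves (ii). Consequently every $\eps_r$ has a normal density $\phi_r$ with variance $\tau_r^2>0$.

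Write $\bm Z_-=\bm Z_{-n:-1}$ and $\bm Z_+=\bm Z_{1:n}$, and condition on an event $\{E_0\in B\}$ of positive probability. By Lemma~\ref{lem:limit}(iii), the conditional densities of $\bm Z_+$ given $\bm Z_-$, and of $\bm Z_-$ given $\bm Z_+$, are
\[
p_+(\bm z)=\prod_{r=1}^n\phi_r\Big(\sum_su_{rs}z_s\Big),\qquad p_-(\bm z)=\prod_{r=-n}^{-1}\phi_r\Big(\sum_su_{rs}z_s\Big).
\]
The marginal densities $f_-$ and $f_+$ are mixtures of these bounded continuous functions, so they are continuous and positive. Therefore
\begin{equation}\label{eq:twoways}
f_-(\bm z_-)\,p_+(\bm z)=f_+(\bm z_+)\,p_-(\bm z)\qquad\text{for all }\bm z .
\end{equation}
Setting $\bm z_+=\bm 0$ shows that $f_-(\bm z_-)$ is proportional to $(p_-/p_+)(\bm z_-,\bm 0)$. So the joint density $f_-p_+$ is the exponential of a quadratic, and it depends neither on $B$ nor on the limit point. This proves (iii).

For $s<0<t$, apply $\partial_s\partial_t$ to the logarithm of \eqref{eq:twoways}. The marginal densities drop out. Since $u_{rs}=0$ for $r\ge k$ and $u_{rt}=0$ for $r\le-k$, we obtain \eqref{eq:timechange}. \qed

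\subsection{Proof of Theorem~\ref{thm:three}}

We use the following observation twice. A positive integrable function $f$ on $\RR^m$ cannot satisfy $f(\bm x+t\bm u)=c(t)f(\bm x)$ for all $t$ and $\bm x$, with $\bm u\ne\bm 0$. Indeed, integration gives $c(t)=1$, and then $f$ is not integrable.

\begin{lemma}\label{lem:two}
Suppose that on $\RR^2$
\[
F(x,y)=A(x)+\varphi\{y-f(x)\}=B(y)+\chi\{x-g(y)\},
\]
where all functions are smooth, $e^\varphi$ and $e^\chi$ are probability densities, $e^F$ is integrable, and $F_{xy}\not\equiv0$. Then $e^\varphi$ and $e^\chi$ are both normal, both log-gamma, or both log-beta-prime of the same index.
\end{lemma}

\begin{proof}
Put $s=y-f(x)$, $t=x-g(y)$, $U=\varphi''$ and $\tilde U=\chi''$. Then
\begin{equation}\label{eq:mixed}
-F_{xy}=U(s)f'(x)=\tilde U(t)g'(y).
\end{equation}
On $\{U\neq0\}$ let $R=(\log|U|)''/U$, and define $\tilde R$ from $\tilde U$ in the same way. On the open set $\Omega=\{F_{xy}\ne0\}$, computing $(\log|F_{xy}|)_{xy}/F_{xy}$ from the two sides of \eqref{eq:mixed} gives $R(s)=\tilde R(t)$. The operator $g'(y)\partial_x+\partial_y$ annihilates $t$, so
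\[
R'(s)\{1-f'(x)g'(y)\}=0\qquad\text{on }\Omega .
\]

\emph{Step 1: $R$ is locally constant.} Suppose that $R'\neq0$ on an open interval $J\subset\{U\ne0\}$. Then $f'(x)g'\{s+f(x)\}=1$ whenever $s\in J$ and $f'(x)\ne0$. Differentiating in $s$ gives $g''\{s+f(x)\}=0$, and then differentiating in $x$ gives $f''(x)=0$. Thus $f'f''\equiv0$, so $f'$ is a constant $c\neq0$, and hence $g'\equiv1/c$. It follows that
\[
F(x+r,y+cr)-F(x,y)=A(x+r)-A(x)=B(y+cr)-B(y)
\]
depends on $r$ only. This contradicts the observation above.

\emph{Step 2: $U$ has no zeros.} On a component of $\{U\ne0\}$, the function $w=\log|U|$ solves $w''=\pm Re^w$ with $R$ constant. So $w'^2\mp2Re^w$ is constant there. At a finite endpoint of the component we would have $w\to-\infty$ with $w'$ bounded, which is impossible. Hence $U$ never vanishes. Since $e^\varphi$ is integrable, $\varphi$ is not convex. Thus $U=-e^w$, and $w''=-Re^w$ on the whole line. The same holds for $\tilde U$, with the same constant $R$ because $\Omega$ is not empty.

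\emph{Step 3: solving the equation.} If $R<0$, then $w$ is strictly convex and tends to $+\infty$ in at least one direction. The relation $w'^2=\text{const}+2|R|e^w$ makes it blow up in finite time, which is impossible.

If $R>0$, the solutions are
\[
e^{w(s)}=\frac2R\,\frac{\gamma^2\xi e^{\gamma s}}{(1+\xi e^{\gamma s})^2},\qquad\gamma,\xi>0,
\]
since these satisfy the equation and match every initial condition. Integrating twice, both densities are log-beta-prime of index $2/R$.

If $R=0$, then $U$ and $\tilde U$ are negative multiples of $e^{\gamma s}$ and $e^{\tilde\gamma t}$. Each density is normal if its exponent is zero, and log-gamma otherwise. Suppose that $\gamma=0\ne\tilde\gamma$. Then \eqref{eq:mixed}, at a point $x$ with $f'(x)\ne0$, shows that $g'e^{-\tilde\gamma g}$ is a non-zero constant. So $e^{-\tilde\gamma g}$ is a non-constant affine function on $\RR$, which contradicts its positivity. The case $\tilde\gamma=0\neq\gamma$ is symmetric.
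\end{proof}

\begin{lemma}\label{lem:many}
Let $2\le|A|<\infty$, and let $F$ be a smooth function on $\RR^A$ that satisfies \eqref{eq:add}, with smooth $\psi_i$ and smooth log-densities $\varphi_i$. Suppose that, for all $i\ne j$, $e^F$ is integrable in $(z_i,z_j)$ for almost all values of the other coordinates. Suppose also that its interaction graph is connected. Then $e^F$ is of Gaussian, gamma or beta type, and in the last case the graph is complete.
\end{lemma}

\begin{proof}
If $i$ and $j$ are adjacent, then $\partial_i\partial_jF$ is not identically zero in $(z_i,z_j)$ for a non-empty open set of values of the other coordinates. For some such value $e^F$ is integrable, and Lemma~\ref{lem:two} applies. By connectedness, the densities $e^{\varphi_i}$ are all normal, all log-gamma, or all log-beta-prime of one index $q$.

A function on a product of open intervals that is affine in each variable separately is a polynomial of degree at most one in each variable. We call such a polynomial multi-affine. If it is non-negative on the positive orthant, its coefficients are non-negative. This follows by induction, writing it as $P_0+y_iP_1$ and letting $y_i\to0$ and $y_i\to\infty$.

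In the normal case, let $\tau_i^2$ be the variances. By \eqref{eq:add}, $F+\sum_iz_i^2/(2\tau_i^2)$ is multi-affine. Thus, for $i\neq j$, $\partial_i\partial_jF$ is a polynomial in the other coordinates. Its modulus is less than $1/(\tau_i\tau_j)$ wherever $e^F$ is integrable in $(z_i,z_j)$. So it is bounded, hence constant, and $F$ is quadratic.

In the other cases put $y_i=e^{\gamma_iz_i}$ and $F^\circ=F-\sum_ip_i\gamma_iz_i$. In the log-gamma case, \eqref{eq:add} shows that $-F^\circ$ is affine in each $y_i$ with positive slope. So it is multi-affine, and its non-constant coefficients are non-negative. In the log-beta-prime case, $P=\exp(-F^\circ/q)$ is positive and affine in each $y_i$ with positive slope. This gives \eqref{eq:types}.

Finally, consider the beta type. Two non-constant factors of $P$ would involve disjoint sets of variables, and the graph would be disconnected. So $P$ is irreducible. If $i$ and $j$ were not adjacent, then $P\,\partial_i\partial_jP=\partial_iP\,\partial_jP$, with derivatives taken in $\bm y$. Then $P$ would divide $\partial_iP$ or $\partial_jP$. This is impossible, because $\partial_iP$ is non-zero and free of $y_i$, and likewise for $j$.
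\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $R_i=Z_i^*-\psi_i(\bm Z^*_{W\sm\{i\}})$. The convergence in $B_2$ is uniform on compact sets, so by $B_1$ relation \eqref{eq:cond} holds with $K_i^*=K_i$. As in Lemma~\ref{lem:limit}(iii), at any limit point the variable $Z_i-\psi_i(\bm Z_{W\sm\{i\}})$ has law $K_i$ and is independent of $(E_0,\bm Z_{W\sm\{i\}})$. Apply Lemma~\ref{lem:brook} conditionally on $\{E_0\in B\}$. This shows that the limit point is unique, and that $\bm Z$ is independent of $E_0$ and has a smooth density $e^F$ satisfying \eqref{eq:add}.

Since $\pi_i$ depends only on the neighbours of $i$, so does $\psi_i$. The interaction graph is therefore a subgraph of $\mathcal G$. The function $F$ is a sum of functions on the components, so the corresponding subvectors are independent. The density of each of them satisfies \eqref{eq:add}, and Lemma~\ref{lem:many} applies to it.
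\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:AD}]
Let $n_i=\lim e^v\PP(X_i>v)$ and fix any $o\in V$. Theorem~\ref{thm:three} applies with $\ell_i(v)=v$, $s_i=1$, $\sigma=1$ and $E_0$ unit exponential. Call the limit density $f_o$. Let $\theta$ be continuous with compact support in $\{x_o>-t\}$. Conditioning on $X_o>v-t$ gives
\[
e^v\,\EE\,\theta(\bm X-v\bm 1)\to\int\theta(\bm x)\lambda(\bm x)\,d\bm x,\qquad\lambda(\bm x)=n_oe^{-x_o}f_o(\bm x_W-x_o\bm 1).
\]
The left side does not involve $o$, so this formula for $\lambda$ holds for every choice of $o$. In particular,
\begin{equation}\label{eq:hom}
\lambda(\bm x+t\bm 1)=e^{-t}\lambda(\bm x).
\end{equation}

Choosing $o\ne i$ shows that $\log\lambda$ satisfies \eqref{eq:add} at $i$ with $\psi_i=a_i$. Hence $\mathcal H\subset\mathcal G$. Choosing $o\notin\{i,j\}$ shows that $\lambda$ is integrable in $(x_i,x_j)$ for almost all values of the other coordinates. Suppose that $\mathcal H$ were disconnected. Then $\lambda=\lambda_A(\bm x_A)\lambda_B(\bm x_B)$ with $o\in A$, and $\lambda_B$ is integrable because $f_o$ is. By \eqref{eq:hom}, $\lambda_B(\bm x_B+t\bm 1)=c(t)\lambda_B(\bm x_B)$, which is impossible. So Lemma~\ref{lem:many} applies.

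In the Gaussian case $f_o$ is a normal density, and $\EE e^{Z_i}=n_i/n_o$ because $\lambda$ has integral $n_i$ over $\{x_i>0\}$. After shifting each $x_i$ by $\log n_i$, this is the H\"usler--Reiss model (see Engelke and Hitz, 2020).

In the other cases, the shift $\bm x\mapsto\bm x+t\bm 1$ multiplies the monomial $\prod_{i\in S}y_i$ by $e^{t\gamma(S)}$. Distinct monomials are linearly independent, so \eqref{eq:hom} gives the stated constraints. In the gamma case, each monomial of $P$ spans a clique of $\mathcal H$, and each edge lies in such a clique. These cliques have at least two vertices, since $\gamma_i\ne0$. If there are no triangles, then $\gamma_i=-\gamma_j$ on every edge, and $\mathcal H$ is bipartite.

For the converse, regard $\lambda$ as a function of $x_i$. It is proportional to the density of $a_i+\eps_i$, where $\eps_i$ is normal, log-gamma or log-beta-prime. The function $a_i$ is linear in case (i), and in cases (ii) and (iii) it equals, respectively,
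\[
-\gamma_i^{-1}\log\frac{\partial P}{\partial y_i}\qquad\text{and}\qquad\gamma_i^{-1}\log\frac{P|_{y_i=0}}{\partial P/\partial y_i}.
\]
Integrability rules out $P|_{y_i=0}\equiv0$ in case (iii). In each case $a_i$ is smooth, depends only on the neighbours of $i$ in $\mathcal H$, and commutes with shifts by \eqref{eq:hom}.

Let $\bm X$ have density proportional to $\lambda$ on $(0,\infty)^V$. Its full conditionals are the laws of $a_i+\eps_i$ conditioned to be positive, so they have additive limits. By \eqref{eq:hom}, $e^v\PP(\bm X-v\bm 1\in\cdot)$ has density proportional to $\lambda$ on $(-v,\infty)^V$, with a constant that does not depend on $v$. Monotone convergence gives the remaining hypotheses and identifies the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ADchain}]
Let $(Z_t)_{|t|<k}$ be a limit point of $(X_t-X_0)_{|t|<k}$, so that $Z_0=0$. We argue as in the proof of Theorem~\ref{thm:three}. For $1\le t<k$, the variable $Z_t-a(\bm Z_{t-k:t-1})$ has law $K$ and is independent of the earlier coordinates. Likewise, $Z_{-1}-a^-(\bm Z_{0:k-1})$ has law $K^-$ and is independent of the later ones. In particular $\bm Z_{1:k-2}$, which is empty if $k=2$, has a positive density.

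For almost every value $\bm m$ of this vector, Lemma~\ref{lem:brook} applies to the conditional law of $(Z_{-1},Z_{k-1})$. It gives a density $e^F$ of the form in Lemma~\ref{lem:two}, with $f(x)=a(x,0,\bm m)$ and $g(y)=a^-(0,\bm m,y)$. The function $a$ commutes with shifts and depends on its first argument, so $f$ is non-constant for a non-empty open set of $\bm m$. For such $\bm m$ we have $F_{xy}\not\equiv0$ by \eqref{eq:mixed}, and Lemma~\ref{lem:two} completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Arnold, B. C., Castillo, E. and Sarabia, J. M. (1999). \emph{Conditional Specification of Statistical Models}. Springer.
\item Asenova, S. and Segers, J. (2023). Extremes of Markov random fields on block graphs: max-stable limits and structured H\"usler--Reiss distributions. \emph{Extremes} 26. arXiv:2112.04847.
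\item Balkema, G. and Embrechts, P. (2007). \emph{High Risk Scenarios and Extremes}. European Mathematical Society.
\item Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. B} 36, 192--236.
\item Brook, D. (1964). On the distinction between the conditional probability and the joint probability approaches in the specification of nearest-neighbour systems. \emph{Biometrika} 51, 481--483.
\item Casey, A. and Papastathopoulos, I. (2023). Decomposable tail graphical models. arXiv:2302.05182.
\item Coles, S. G. and Tawn, J. A. (1991). Modelling extreme multivariate events. \emph{J. R. Stat. Soc. B} 53, 377--392.
\item Darmois, G. (1953). Analyse g\'en\'erale des liaisons stochastiques. \emph{Rev. Inst. Internat. Statist.} 21, 2--8.
\item Dobrushin, R. L. (1970). Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15, 458--486.
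\item Engelke, S. and Hitz, A. S. (2020). Graphical models for extremes. \emph{J. R. Stat. Soc. B} 82, 871--932.
\item Farrell, A., Eastoe, E. F. and Lee, C. (2024). Conditional extremes with graphical models. Preprint.
\item Heffernan, J. E. and Resnick, S. I. (2007). Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.} 17, 537--571.
\item Heffernan, J. E. and Tawn, J. A. (2004). A conditional approach for multivariate extreme values. \emph{J. R. Stat. Soc. B} 66, 497--546.
\item Janssen, A. and Segers, J. (2014). Markov tail chains. \emph{J. Appl. Probab.} 51, 1133--1153.
\item Lalancette, M. (2023). On pairwise interaction multivariate Pareto models. arXiv:2306.12074.
\item Papastathopoulos, I., Casey, A. and Tawn, J. A. (2019). Hidden tail chains and recurrence equations for dependence parameters associated with extremes of higher-order Markov chains. arXiv:1903.04059.
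\item Papastathopoulos, I., Strokorb, K., Tawn, J. A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv. Appl. Probab.} 49, 134--161.
\item Papastathopoulos, I. and Wadsworth, J. L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.
\item Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. \emph{Ann. Appl. Probab.} 4, 529--548.
\item Segers, J. (2020). One- versus multi-component regular variation and extremes of Markov trees. \emph{Adv. Appl. Probab.} 52, 855--878.
\item Simpson, E. S., Opitz, T. and Wadsworth, J. L. (2023). High-dimensional modeling of spatial and spatio-temporal conditional extremes using INLA and Gaussian Markov random fields. \emph{Extremes} 26.
\item Skitovich, V. P. (1953). On a property of the normal distribution. \emph{Dokl. Akad. Nauk SSSR} 89, 217--219.
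\item Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} 29, 37--45.
\item Wadsworth, J. L. and Tawn, J. A. (2022). Higher-dimensional spatial extremes via single-site conditioning. \emph{Spatial Statistics} 51. arXiv:1912.06560.
\item Weiss, G. (1975). Time-reversibility of linear stochastic processes. \emph{J. Appl. Probab.} 12, 831--836.
\item Zhang, K. and Hyv\"arinen, A. (2009). On the identifiability of the post-nonlinear causal model. \emph{Proc. 25th Conference on Uncertainty in Artificial Intelligence}. arXiv:1205.2599.
\end{list}

\end{document}
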